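\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Harm}{\mathrm{Harm}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cyc}{\mathrm{Cyc}}

\begin{document}
\begin{center}
{\Large\bfseries On Homogeneous Magnetic Annihilators\\ and the Converse of Runcorn's Theorem}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent\textbf{Abstract.}
By Runcorn's theorem, a homogeneous spherical shell that is magnetized by sources in its cavity contributes nothing to the exterior magnetic field. We determine all homogeneous bodies of finite perimeter with this property and, more generally, all piecewise constant susceptibilities. A connected body must be bounded by two concentric spheres. Without connectedness the converse fails: the invisible bodies are exactly the layers between two interlacing generalized cyclides with matching leading terms, and non-spherical examples exist for any number $k\geq2$ of nested shells. As a consequence, a homogeneous crust whose boundary has no algebraic piece is determined by its response to interior sources.

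\medskip\noindent\textbf{Keywords.} Runcorn's theorem, magnetic annihilator, inverse potential problem, cyclide\par}

\section{Introduction}

The core field of a planet magnetizes the surrounding rock. If $U$ is the potential of the inducing field and $Q$ the susceptibility, then, up to sign and to first order in $Q$, the induced magnetization generates the potential
\begin{align}\label{eq:V}
V(x)=\frac1{4\pi}\int_{\R^3}Q(y)\,\nabla U(y)\cdot\frac{x-y}{|x-y|^3}\dd y .
\end{align}
In his study of lunar magnetism, Runcorn \cite{runcorn} found that $V$ vanishes in the exterior, for every interior source, if $Q$ is constant on a spherical shell and zero elsewhere. Such invisible susceptibilities are called annihilators. Ellipsoidal shells are studied in \cite{jwl}, exact solutions for shells in \cite{lj}, and annihilators for one prescribed inducing field in \cite{mh}. The closest earlier work known to us is the converse to a generalized form of Runcorn's theorem by Kova\v{c} and Smoli\'c \cite{ks}.

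Being an annihilator is a linear condition on $Q$, which has many non-radial solutions. The question which \emph{shapes} a homogeneous annihilator can have is nonlinear. It stands to Runcorn's theorem as the characterization of ellipsoids by Dive \cite{dive} stands to Newton's theorem on the attraction of ellipsoidal shells. We are not aware of an earlier answer.

Here we answer this question for all bodies of finite perimeter, without assuming symmetry, star-shapedness, or closeness to a sphere. Runcorn's shells are the only connected ones (Corollary \ref{cor:converse}), but there are further annihilators made of several shells, and we list all of them (Corollary \ref{cor:hom}). Both statements follow from a classification of the piecewise constant annihilators (Theorem \ref{thm:main}).

The proof reduces the problem to moment problems on lines. That step functions correspond to rational functions under the exponentiated Cauchy transform is classical in Markov's moment problem \cite{kn}. The use of polynomials with only real roots on the lines through a point goes back to Arnold's extension of Newton's theorem to hyperbolic layers \cite{arnold}. We claim no novelty for these two devices, nor for the linear criterion in Theorem \ref{thm:mom}, which should be compared with \cite{ks}.

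Section \ref{sec:rep} contains this criterion and some algebraic preparations. The classification and its consequences for uniqueness are proved in Section \ref{sec:main}, and Section \ref{sec:ex} presents explicit examples.

\subsection{Notations}

Let $\Sph$ be the unit sphere with surface measure $\omega$. The letter $\xi$ always denotes a point of $\Sph$. We write $\Harm_n$ for the spherical harmonics of degree $n$ and $\Hom_d$ for the restrictions to $\Sph$ of homogeneous polynomials of degree $d$. Thus
\begin{align}\label{eq:hom}
\Hom_d=\Harm_d\oplus\Harm_{d-2}\oplus\cdots,\qquad\Hom_{-1}=\{0\}.
\end{align}
For $x\in\C^3$, the symbol $|x|^2$ stands for the irreducible polynomial $x_1^2+x_2^2+x_3^2$. The Euler operator is $E=x\cdot\nabla$, so that $(EP)(s\xi)=s\frac{\mathrm d}{\mathrm ds}P(s\xi)$. A non-zero polynomial $P$ divides $EP$ only if it is homogeneous.

A \emph{susceptibility} is a bounded measurable function $Q:\R^3\to\R$ that vanishes outside a shell $\{a\leq|x|\leq b\}$ with $0<a<b$. We call it \emph{piecewise constant} if it takes finitely many values and if, for almost every $\xi$, the function $t\mapsto Q(t\xi)$ agrees almost everywhere with a step function with finitely many steps. By the slicing theorem for functions of bounded variation \cite[Section 3.11]{afp}, applied in polar coordinates, this includes all susceptibilities that are finite linear combinations of characteristic functions $\chi_\Omega$ of sets of finite perimeter, for example of Lipschitz domains. Susceptibilities that agree almost everywhere are identified.

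\subsection{The Spherical Case}

We place the sources at the origin. Remark \ref{rem:cavity} shows that this is no restriction.

\begin{defi}
A susceptibility $Q$ is an \emph{annihilator} if the potential \eqref{eq:V} vanishes for $|x|>b$ whenever $U(y)=|y|^{-n-1}Y_n(y/|y|)$ with $n\geq1$ and $Y_n\in\Harm_n$. Two susceptibilities are \emph{equivalent} if their difference is an annihilator.
\end{defi}

\begin{thm}[Runcorn \cite{runcorn}]
If $c\in\R^3$ and $|c|<\rho<\rho'$, then the characteristic function of $\{\rho<|x-c|<\rho'\}$ is an annihilator.
\end{thm}

This will reappear as the case of order one in Theorem \ref{thm:main}(a).

\section{Representations of Annihilators}\label{sec:rep}

\subsection{Moment Representation}

The moments of $Q$ along the lines through the origin are
\begin{align}
m_j(\xi)=\int_{\R}Q(t\xi)\,t^j\,\frac{\mathrm dt}{|t|},\qquad j\in\mathbb Z .
\end{align}
They are bounded functions on $\Sph$, defined almost everywhere, and $m_j(-\xi)=(-1)^jm_j(\xi)$.

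\begin{thm}[Moment Criterion]\label{thm:mom}
A susceptibility $Q$ is an annihilator if and only if
\begin{align}\label{eq:crit}
m_{-j}\in\Hom_j\quad\text{for all }j\geq0,\qquad m_j\in\Hom_{j-2}\quad\text{for all }j\geq1 .
\end{align}
\end{thm}

\begin{proof}
Write $r=|y|$. The kernel in \eqref{eq:V} is $\nabla_y|x-y|^{-1}$. Expanding $|x-y|^{-1}$ in solid harmonics for $|x|>b$, we find that $Q$ is an annihilator if and only if
\begin{align}\label{eq:orth}
\int_{\R^3}Q\;\nabla(r^lY_l)\cdot\nabla(r^{-n-1}Y_n)\dd y=0
\end{align}
for all $l,n\geq1$, $Y_l\in\Harm_l$ and $Y_n\in\Harm_n$. Put $j=l-n$. Both functions in brackets are harmonic, so the product of their gradients is $\frac12\Delta(r^{j-1}Y_lY_n)$.

The products $Y_lY_n$ span $\Harm_{|j|}\oplus\Harm_{|j|+2}\oplus\cdots\oplus\Harm_{l+n}$. Indeed, they lie in this space by degree and parity, their span is rotation invariant, and the product of the Legendre polynomials of degrees $l$ and $n$ has a positive coefficient in each of these degrees \cite{adams}. For $Y_L\in\Harm_L$ we have
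\begin{align}
\Delta(r^{j-1}Y_L)=(j+L)(j-1-L)\,r^{j-3}Y_L,
\end{align}
and for $L\geq|j|$ the numerical factor vanishes only if $L=-j$. Moreover, if $L-j$ is even,
\begin{align}
\int_{\R^3}Q\,r^{j-3}Y_L\dd y=\frac12\int_\Sph m_jY_L\dd\omega .
\end{align}
For fixed $j$, the sum $l+n$ can be arbitrarily large. Hence \eqref{eq:orth} says precisely that $m_j$ is orthogonal to $\Harm_L$ whenever $L\geq|j|$, $L-j$ is even, and $L\neq-j$. By \eqref{eq:hom} and the parity of $m_j$, this is \eqref{eq:crit}.
\end{proof}

\begin{rem}\label{rem:cavity}
The same computation shows that \eqref{eq:crit} implies \eqref{eq:orth} for $n=0$ as well. For an annihilator, the integral $\int Q(y)\nabla_y|y-z|^{-1}\cdot\nabla_y|x-y|^{-1}\dd y$ therefore vanishes for $|z|<a$ and $|x|>b$. It is harmonic in $z$ and in $x$ off the support of $Q$. So it vanishes for all $z$ in the component of $\R^3\setminus\operatorname{supp}Q$ that contains the origin and for all $x$ in the unbounded component.
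\end{rem}

\subsection{Cauchy Transform Representation}

For almost every $\xi$ we define
\begin{align}
\sigma_\xi(t)=\operatorname{sgn}(t)\,Q(t\xi),\qquad T_\xi(s)=\int_\R\frac{\sigma_\xi(t)}{t-s}\dd t .
\end{align}
The function $T_\xi$ is holomorphic on the connected set $\C\setminus([-b,-a]\cup[a,b])$. The geometric series gives $T_\xi(s)=\sum_{j\geq0}m_{-j}(\xi)s^j$ for $|s|<a$ and $T_\xi(s)=-\sum_{j\geq1}m_j(\xi)s^{-j}$ for $|s|>b$. Theorem \ref{thm:mom} thus takes the following form.

\begin{cor}\label{cor:series}
A susceptibility is an annihilator if and only if there are formal power series $F$ and $H$ in three variables such that, for almost every $\xi$,
\begin{align}\label{eq:series}
T_\xi(s)=F(s\xi),\qquad T_\xi(1/s)=s^2H(s\xi)
\end{align}
as power series in $s$.
\end{cor}

If $\sigma_\xi$ is a step function with jump points $t_\nu$, we call $\gamma_\nu=\sigma_\xi(t_\nu-)-\sigma_\xi(t_\nu+)$ its \emph{drop} at $t_\nu$. Integration by parts yields
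\begin{align}\label{eq:step}
T_\xi'(s)=\sum_\nu\frac{\gamma_\nu}{s-t_\nu}.
\end{align}
The next lemma allows us to pass from such rational functions on lines to rational functions in space.

\begin{lem}\label{lem:alg}
Let $G$ be a formal power series in three variables.
\begin{itemize}
\item[(a)] If $A,B\in\C[x]$ are coprime and $B(0)\neq0$, then $A(s\xi)$ and $B(s\xi)$ have no common root $s\in\C$ for almost every $\xi$.
\item[(b)] If $A,B\in\C[x]$ are coprime and $A=BG$, then $B(0)\neq0$.
\item[(c)] If $G(s\xi)$ is a rational function of $s$ for almost every $\xi$, then $G=A/B$ with coprime $A,B\in\C[x]$ and $B(0)\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The common zero set of $A$ and $B$ in $\C^3$ has dimension at most one and avoids the origin. Its image in the projective plane therefore lies in the zero set of a non-zero homogeneous polynomial, which meets $\Sph$ in a null set.

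(b) Ideals of the local ring of $\C[x]$ at the origin are closed in the adic topology, by Krull's intersection theorem. Hence $B$ divides $A$ in this ring, that is, $CA=BD$ with polynomials $C,D$ and $C(0)\neq0$. By coprimality $B$ divides $C$, so $B(0)\neq0$.

(c) By Kronecker's criterion, a series $\sum_ja_js^j$ over a field is rational if and only if the Hankel matrix $(a_{i+j})_{i,j\geq0}$ has finite rank. Let $G_j$ be the homogeneous parts of $G$. For some $d$, the matrix $(G_{i+j}(\xi))$ has rank at most $d$ on a set of directions of positive measure. The minors of order $d+1$ of $(G_{i+j}(x))$ are homogeneous polynomials, so they vanish identically. The criterion over the field $\C(x)$ now gives
\begin{align}
\mathcal B(x,s)\,G(sx)=\mathcal A(x,s)
\end{align}
with polynomials $\mathcal A$ and $\mathcal B\neq0$. Assign the weight $|\alpha|-i$ to the monomial $x^\alpha s^i$. All terms of $G(sx)$ have weight zero, so the identity holds separately for the parts of $\mathcal A$ and $\mathcal B$ of any weight $e$. These parts have the form $s^{-e}A(sx)$ and $s^{-e}B(sx)$ with polynomials $A,B$, and $B\neq0$ for some $e$. Thus $BG=A$. We cancel common factors and apply (b).
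\end{proof}

\section{Piecewise Constant Annihilators and Uniqueness}\label{sec:main}

Let $\Cyc_k$ be the space of real polynomials that can be written as polynomials of total degree at most $k$ in the four quantities $x_1,x_2,x_3,|x|^2$, and let $\Cyc_{-1}=\{0\}$. The corresponding surfaces are spheres and planes for $k=1$ and Darboux cyclides for $k=2$. For a given $k$ we write
\begin{align}
P^*(y)=|y|^{2k}P\big(y/|y|^2\big).
\end{align}
A real polynomial $P$ belongs to $\Cyc_k$ if and only if $P^*$ is a polynomial. Indeed, both conditions say that the homogeneous part of $P$ of degree $k+i$ is divisible by $|x|^{2i}$ for every $i\geq1$. Consequently, $P\in\Cyc_k$ lies in $\Cyc_{k-1}$ if and only if $|y|^2$ divides $P^*$.

\begin{defi}
A polynomial $P\in\Cyc_k$ is \emph{nested of order $k$} if its leading form is $|x|^{2k}$, if $P(0)\neq0$, and if all roots of $s\mapsto P(s\xi)$ are real for every $\xi$. Two nested polynomials $P,R$ form a \emph{matched pair} if they have the same order $k$ and $P-R\in\Cyc_{k-1}$.
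\end{defi}

For nested $P$, the $2k$ roots of $P(s\xi)$ depend continuously on $\xi$, never vanish, and change sign with $\xi$. Since $\Sph$ is connected, exactly $k$ of them are positive. We denote these by $r_1^P(\xi)\leq\dots\leq r_k^P(\xi)$ and set
\begin{align}
N_P(t\xi)=\#\{i:r_i^P(\xi)>t\},\qquad t\geq0 .
\end{align}
So $N_P(x)$ counts the sheets of $\{P=0\}$ that enclose $x$. Products of nested polynomials are nested, and $N_{PR}=N_P+N_R$.

\begin{thm}[Piecewise Constant Annihilators]\label{thm:main}\leavevmode
\begin{itemize}
\item[(a)] For every matched pair $P,R$, the function $N_P-N_R$ is a piecewise constant annihilator.
\item[(b)] Every piecewise constant annihilator is a finite real linear combination of such functions.
\item[(c)] Every integer-valued piecewise constant annihilator equals $N_P-N_R$ for a single matched pair of coprime polynomials.
\end{itemize}
\end{thm}

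\begin{proof}
(a) The function $Q=N_P-N_R$ is a piecewise constant susceptibility. Each root of $P(s\xi)$, positive or negative, contributes a drop $+1$ to $\sigma_\xi$, and each root of $R(s\xi)$ a drop $-1$. By \eqref{eq:step}, and since both sides tend to $1$ at infinity,
\begin{align}
e^{T_\xi(s)}=\frac{P(s\xi)}{R(s\xi)} .
\end{align}
As $T_\xi(0)$ is real, the first identity in \eqref{eq:series} holds with $F$ the Taylor series of the real logarithm of $P/R$. Furthermore, $T_\xi(1/s)=\log(P^*/R^*)(s\xi)$ for small $s$. Here $R^*(0)=1$ and $|y|^2$ divides $P^*-R^*$. Hence the Taylor series of $\log(P^*/R^*)$ has the form $|y|^2H(y)$, and Corollary \ref{cor:series} applies.

For (b) and (c), let $Q\neq0$ be a piecewise constant annihilator, and let $F,H$ be as in \eqref{eq:series}.

\emph{Step 1: The interfaces are algebraic.} Put $G=EF$. By \eqref{eq:step},
\begin{align}\label{eq:Gline}
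G(s\xi)=sT_\xi'(s)=\sum_\nu\frac{\gamma_\nu\,s}{s-t_\nu}
\end{align}
for almost every $\xi$. Lemma \ref{lem:alg}(c) gives $G=A/B$ with coprime $A,B$ and $B(0)\neq0$. Since $Q\neq0$, the polynomial $B$ is not constant. Let $P_1,\dots,P_p$ be its pairwise non-proportional irreducible factors over $\C$. None of them vanishes at the origin, so none is homogeneous, and $P_i$ is coprime to $EP_i$.

We apply Lemma \ref{lem:alg}(a) to the pairs $(A,B)$, $(EP_i,P_i)$, and $(P_i,P_j)$ with $i\neq j$. For almost every $\xi$, the polynomials $P_i(s\xi)$ then have simple roots, no two of them share a root, and $A(s\xi)$ vanishes at none of these roots. For almost every $\xi$ they also have full degree. Comparison with \eqref{eq:Gline} shows that their roots are exactly the jump points $t_\nu$, which are real. It also shows that each $P_i$ occurs only once in $B$, because the poles in \eqref{eq:Gline} are simple.

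\emph{Step 2: The drop is constant on each factor.} Comparing residues in \eqref{eq:Gline}, we obtain
\begin{align}\label{eq:drop}
\gamma_\nu=\frac{A(t_\nu\xi)}{(EB)(t_\nu\xi)} .
\end{align}
As $Q$ takes finitely many values, all drops lie in one finite set $\Lambda\subset\R\setminus\{0\}$. Thus $P_i$ and $\prod_{c\in\Lambda}(A-c\,EB)$ have a common root on almost every line. By Lemma \ref{lem:alg}(a) they are not coprime, so $P_i$ divides $A-c_i\,EB$ for some $c_i\in\Lambda$. By \eqref{eq:drop}, the drop equals $c_i$ at every root of $P_i(s\xi)$, for almost every $\xi$. Now \eqref{eq:Gline} becomes the identity of rational functions
\begin{align}\label{eq:G}
G=\sum_{i=1}^pc_i\,\frac{EP_i}{P_i}.
\end{align}

\emph{Step 3: Each factor is nested.} The substitution $(\kappa f)(y)=f(y/|y|^2)$ is an involutive automorphism of the factorial ring $\C[x][\,|x|^{-2}]$, in which the $P_i$ are pairwise non-associate primes. Choose the integer $k_i$ such that $P_i^*=|y|^{2k_i}\kappa P_i$ is a polynomial not divisible by $|y|^2$. Then the $P_i^*$ are irreducible, pairwise non-proportional, and not homogeneous. Since $E\kappa=-\kappa E$, equation \eqref{eq:G} gives
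\begin{align}\label{eq:kG}
\kappa G=2\sum_ic_ik_i-\sum_ic_i\,\frac{EP_i^*}{P_i^*}=\frac{\tilde A}{\tilde B},\qquad\tilde B=\prod_iP_i^* ,
\end{align}
with a polynomial $\tilde A$. It is coprime to $\tilde B$, because $c_i\neq0$ and $P_i^*$ does not divide $EP_i^*$.

On the other hand, $(\kappa G)(s\xi)=s^{-1}T_\xi'(1/s)=-s\frac{\mathrm d}{\mathrm ds}T_\xi(1/s)$. By the second identity in \eqref{eq:series},
\begin{align}\label{eq:div}
\tilde A=-\tilde B\,|y|^2\,(2H+EH)
\end{align}
holds on almost every line, and hence as an identity of formal power series. Lemma \ref{lem:alg}(b) yields $\tilde B(0)\neq0$. We may therefore rescale $P_i$ so that $P_i^*(0)=1$. Then $P_i=|x|^{2k_i}\kappa P_i^*$ has the leading form $|x|^{2k_i}$. The monic polynomial $P_i(s\xi)$ has only real roots for almost every $\xi$, and by continuity for every $\xi$. In particular $P_i$ is real. So $P_i$ is nested of order $k_i$. Summing the drops along a ray, starting from infinity, we get
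\begin{align}\label{eq:Qsum}
Q=\sum_{i=1}^pc_i\,N_{P_i}.
\end{align}

\emph{Step 4: The factors can be matched.} Let $\zeta\in\C^3$ satisfy $|\zeta|^2=0$. By \eqref{eq:div}, the rational function \eqref{eq:kG} vanishes identically on the line $y=s\zeta$. Its value at $s=0$ and its residue at any $s_0\neq0$ give
\begin{align}\label{eq:rel}
\sum_ic_ik_i=0,\qquad\sum_ic_i\operatorname{ord}_{s=s_0}P_i^*(s\zeta)=0 .
\end{align}
Write $c_i=\sum_\alpha n_{\alpha i}\lambda_\alpha$ with integers $n_{\alpha i}$ and finitely many rationally independent real numbers $\lambda_\alpha$. If $Q$ is integer-valued, we use the single number $\lambda_1=1$. The relations \eqref{eq:rel} have integer coefficients, so they remain true with $n_{\alpha i}$ in place of $c_i$, for each $\alpha$. Set
\begin{align}
P^{(\alpha)}=\prod_{n_{\alpha i}>0}P_i^{\,n_{\alpha i}},\qquad R^{(\alpha)}=\prod_{n_{\alpha i}<0}P_i^{-n_{\alpha i}} .
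\end{align}
These polynomials are nested and coprime. By the first relation they have the same order. By the second, $(P^{(\alpha)})^*(s\zeta)$ and $(R^{(\alpha)})^*(s\zeta)$ have the same roots with the same multiplicities. Both equal $1$ at $s=0$, so they coincide. Hence $(P^{(\alpha)})^*-(R^{(\alpha)})^*$ vanishes on the complex cone $|y|^2=0$ and is divisible by $|y|^2$. The pair is therefore matched, and \eqref{eq:Qsum} reads $Q=\sum_\alpha\lambda_\alpha(N_{P^{(\alpha)}}-N_{R^{(\alpha)}})$.
\end{proof}

We now specialize to bodies made of a single material.

\begin{cor}[Homogeneous Annihilators]\label{cor:hom}
Let $\Omega$ be a bounded set of finite perimeter and positive volume whose closure does not contain the origin. Then $\chi_\Omega$ is an annihilator if and only if there is a matched pair of coprime polynomials $P,R$ of some order $k\geq1$ such that
\begin{align}\label{eq:inter}
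r_1^R\leq r_1^P\leq r_2^R\leq\dots\leq r_k^R\leq r_k^P\quad\text{on }\Sph
\end{align}
and $\Omega$ agrees, up to a null set, with the union of the layers $L_i=\{t\xi:r_i^R(\xi)\leq t\leq r_i^P(\xi)\}$.
\end{cor}

\begin{proof}
On a fixed ray, $N_R\leq N_P$ holds if and only if $r_i^R\leq r_i^P$ for all $i$, and $N_P\leq N_R+1$ holds if and only if $r_i^P\leq r_{i+1}^R$ for all $i<k$. By continuity of the roots, $N_P-N_R$ is thus a characteristic function exactly when \eqref{eq:inter} holds. In that case it is the characteristic function of $\bigcup_iL_i$ almost everywhere. It remains to apply Theorem \ref{thm:main}(a) and (c).
\end{proof}

\begin{cor}[Converse of Runcorn's Theorem]\label{cor:converse}
Let $\Omega$ be a non-empty bounded connected open set of finite perimeter whose closure does not contain the origin. If $\chi_\Omega$ is an annihilator, then $\Omega$ is, up to a null set, the shell between two concentric spheres that enclose the origin.
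\end{cor}

\begin{proof}
Take $P,R$ and $L_1,\dots,L_k$ from Corollary \ref{cor:hom}. The set $\Omega\setminus\bigcup_iL_i$ is open and null, hence empty. Since $P$ and $R$ are coprime, their common real zero set $Z$ is an algebraic set of dimension at most one. So $\Omega\setminus Z$ is still connected. By \eqref{eq:inter}, distinct layers meet only in $Z$. By Lemma \ref{lem:alg}(a), every layer has positive volume and therefore meets $\Omega\setminus Z$. The layers thus split $\Omega\setminus Z$ into $k$ non-empty, disjoint, relatively closed sets, which forces $k=1$. Then $R(x)=|x-c|^2-\rho^2$ with $|c|<\rho$, and $P-R$ is a constant.
\end{proof}

Finally, we turn to the recovery of a crust from its response to interior sources. By a \emph{crust} we mean a susceptibility that equals a constant $q>0$ on $\{t\xi:\rho_1(\xi)<t<\rho_2(\xi)\}$ and vanishes elsewhere, where $0<\rho_1<\rho_2$ are continuous functions on $\Sph$. Their radial graphs are its \emph{base} and its \emph{top}.

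\begin{cor}[Uniqueness of Homogeneous Crusts]\label{cor:crust}
Let $Q$ and $Q'$ be equivalent crusts.
\begin{itemize}
\item[(a)] If no non-empty open piece of the base or top of $Q$ lies in an algebraic surface, then $Q=Q'$.
\item[(b)] If $Q$ and $Q'$ have the same top and the same constant $q$, then $Q=Q'$ or their bases are concentric spheres.
\end{itemize}
\end{cor}

\begin{proof}
Suppose that $Q\neq Q'$.

(a) By Step 1 in the proof of Theorem \ref{thm:main}, there is a non-constant polynomial $B$ whose zeros on almost every ray are exactly the jump points of $Q-Q'$. By Step 3, it has zeros on every ray. If neither $\rho_1(\xi)$ nor $\rho_2(\xi)$ were a jump point of $Q-Q'$, then $Q'$ would have the same two jumps as $Q$, and $Q-Q'$ would vanish on this ray. Hence the closed sets $\{\xi:B(\rho_i(\xi)\xi)=0\}$, $i=1,2$, cover almost all of $\Sph$, and so all of it. One of them has interior points, contrary to the assumption.

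(b) By Theorem \ref{thm:main}(c), $(Q-Q')/q=N_P-N_R$ for a coprime matched pair of order $k\geq1$. On almost every ray, the right-hand side has total variation $2k$ by Lemma \ref{lem:alg}(a), while the left-hand side has total variation at most $2$. So $k=1$, and $\{P=0\}$ and $\{R=0\}$ are distinct concentric spheres. Comparing the jumps shows that the base of $Q$ is $\{R=0\}$ and the base of $Q'$ is $\{P=0\}$.
\end{proof}

\section{Explicit Illustrations}\label{sec:ex}

Our first example shows that connectedness is needed in Corollary \ref{cor:converse}. Let
\begin{align}
R(x)&=(|x|^2-1)(|x|^2-9)+2(x_1^2-x_2^2),\\
P(x)&=(|x|^2-4)(|x|^2-16)+2(x_1^2-x_2^2).
\end{align}
Both polynomials lie in $\Cyc_2$, and $P-R=55-10|x|^2$ lies in $\Cyc_1$. With $z=t^2$ and $\theta=2(\xi_1^2-\xi_2^2)\in[-2,2]$,
\begin{align}
R(t\xi)=z^2-(10-\theta)z+9,\qquad P(t\xi)=z^2-(20-\theta)z+64 .
\end{align}
The signs at $z=0,2,6,12$ place the roots of the first quadratic in $(0,2)$ and $(6,12)$, and those of the second in $(2,6)$ and $(12,\infty)$. So the pair is matched and \eqref{eq:inter} holds strictly. The homogeneous body $\{PR<0\}$ is therefore an annihilator. It consists of two nested shells with real analytic boundaries. None of its four boundary surfaces is a sphere, since each is symmetric about the origin and its radius varies with $\theta$. As a direct check against \eqref{eq:crit}, the odd moments vanish, and
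\begin{align}
m_0=\log\tfrac{64}{9},\qquad m_2=10,\qquad m_4=95-10\,\theta .
\end{align}

The same construction works for any number $k\geq2$ of shells. Choose $0<\alpha_1<\beta_1<\dots<\alpha_k<\beta_k$ and a real polynomial $S$ of degree at most $k$, and put
\begin{align}
R=\prod_{i=1}^k(|x|^2-\alpha_i)+\varepsilon S,\qquad P=\prod_{i=1}^k(|x|^2-\beta_i)+\varepsilon S .
\end{align}
For small $\varepsilon$ the roots on all lines stay real, simple and interlacing, so $\{PR<0\}$ is an annihilator made of $k$ shells. For $S=x_1^2-x_2^2$ and $\varepsilon\neq0$, none of their boundary surfaces is a sphere.

The first example also shows that some hypothesis is needed in Corollary \ref{cor:crust}(a), even for crusts without spherical boundaries. The crust between $r_1^R$ and $r_2^P$ is equivalent to the thinner crust between $r_1^P$ and $r_2^R$ with the same constant $q$, because their difference is $q(N_P-N_R)$.

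In Corollary \ref{cor:crust}(b), the two constants have to agree. To see this, take
\begin{align}
R(x)=(|x|^2-4)^2,\qquad P(x)=(|x|^2-4)^2-4-x_1 .
\end{align}
We have $P(0)>0$ and $P<0$ on the sphere $|x|=2$. So the pair is matched and $r_1^P<2<r_2^P$, where $r_1^P$ is not constant. The annihilator $N_P-N_R$ is the difference of two crusts with the common top $r_2^P$. One has $q=2$ and the sphere $|x|=2$ as its base, and the other has $q=1$ and the base $r_1^P$.

\section{Conclusion}

Among connected homogeneous bodies of finite perimeter, Runcorn's property characterizes concentric spherical shells. All other piecewise constant annihilators arise from matched pairs of nested polynomials, so homogeneous crusts can be confused with each other only if their boundaries contain algebraic pieces. These results concern the first-order model \eqref{eq:V} and use interior sources of arbitrarily high degree. We have not treated sets of infinite perimeter or the case of finitely many sources.

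\begin{thebibliography}{99}\small
\bibitem{adams} J.~C. Adams, On the expression of the product of any two Legendre's coefficients by means of a series of Legendre's coefficients, \emph{Proc. Roy. Soc. London} 27 (1878), 63--71.
\bibitem{afp} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{arnold} V.~I. Arnold, On the Newtonian potential of hyperbolic layers, \emph{Selecta Math. Soviet.} 4 (1985), 103--106.
\bibitem{dive} P.~Dive, Attraction des ellipso\"{\i}des homog\`enes et r\'eciproques d'un th\'eor\`eme de Newton, \emph{Bull. Soc. Math. France} 59 (1931), 128--140.
\bibitem{jwl} A.~Jackson, D.~Winch, V.~Lesur, Geomagnetic effects of the Earth's ellipticity, \emph{Geophys. J. Int.} 138 (1999), 285--289.
\bibitem{ks} V.~Kova\v{c}, I.~Smoli\'c, A converse to generalized Runcorn's theorem, arXiv:2607.18379 (2026).
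\bibitem{kn} M.~G. Krein, A.~A. Nudelman, \emph{The Markov Moment Problem and Extremal Problems}, American Mathematical Society, 1977.
\bibitem{lj} V.~Lesur, A.~Jackson, Exact solutions for internally induced magnetization in a shell, \emph{Geophys. J. Int.} 140 (2000), 453--459.
\bibitem{mh} S.~Maus, V.~Haak, Magnetic field annihilators: invisible magnetization at the magnetic equator, \emph{Geophys. J. Int.} 155 (2003), 509--513.
\bibitem{runcorn} S.~K. Runcorn, On the interpretation of lunar magnetism, \emph{Phys. Earth Planet. Inter.} 10 (1975), 327--335.
\end{thebibliography}

\end{document}
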